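\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd,enumerate}
\usepackage[a4paper,total={17cm,25cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\prodG}{\mathbf{G}}
\newcommand{\br}[1]{\llbracket{#1}\rrbracket}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{exc}

\title{Vertex-isoperimetry in product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the vertex-isoperimetric problem asymptotically in every Cartesian product of $n$ connected graphs of bounded order: for each $k$ superpolynomial in $n$, we find the smallest vertex-boundary of a $k$-element set up to a factor of $1+o(1)$. As a consequence, a question of Alon, Boppana, and Spencer, whose exact form has a negative answer, has a positive answer asymptotically. We also determine the asymptotic treewidth, pathwidth, and bandwidth of all these products; the formula for treewidth appears to be new even for the hypercube. Finally, our method gives the asymptotically sharp vertex-isoperimetric inequality for dense sets of permutations, which is attained by the permutations with few excedances.
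\end{abstract}
\maketitle

\section{Introduction}

For a graph $G$ with vertex set $V$, the \emph{vertex-isoperimetric problem} asks for the numbers
\[
 b_k(G)\coloneqq\min\{|\partial A| : A\subseteq V\wedge |A|=k\},
\]
where $\partial A$ is the set of vertices outside $A$ that have a neighbour in $A$. The book~\cite{H04} gives an account of this problem and of its edge version.

We study it in \emph{product graphs}. Diskin and Samotij~\cite{DS25} proved an edge-isoperimetric inequality that holds in every product, is expressed in terms of the individual factors, and is sharp for many set sizes. Our aim is a result of the same scope for the vertex-boundary. Here, exact solutions are known for the hypercube~\cite{H66}, grids~\cite{BL91}, tori with even sides~\cite{BL90,R98}, and some other products whose optimal sets are nested~\cite{BS02}. Nestedness fails already in Hamming graphs, for which Harper~\cite{H99} solved a continuous limit of the problem. For general factors, the known inequalities give the order of magnitude $n^{-1/2}$ of the vertex-expansion of an $n$-fold product, see~\cite{BHT00,HT04,T00}. Alon, Boppana, and Spencer~\cite{ABS98} found the correct exponent for the measure of the complement of the $t$-neighbourhood of half of the vertices, but their result requires $t\gg\sqrt n$. We determine $b_k$, which is the case $t=1$, asymptotically.

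Let $G_1,\dotsc,G_n$ be connected graphs, each with at least two vertices. Their product $\prodG=G_1\square\dotsb\square G_n$ has vertex set $V\coloneqq V(G_1)\times\dotsb\times V(G_n)$; two vertices are adjacent if they differ in a single coordinate $i$ and their $i$th entries are adjacent in $G_i$. Our answer involves two parameters of the factors. The first is the \emph{spread constant} $\sigma_G^2$ of~\cite{ABS98}, the largest variance of a $1$-Lipschitz function of a uniformly random vertex of $G$. For the second, given $\lambda\ge0$, call a probability distribution $\pi$ on $V(G)$ \emph{$\lambda$-smooth} if $\pi(u)\le e^\lambda\pi(v)$ whenever $u$ and $v$ are adjacent, and let $h_G(\lambda)$ be the smallest entropy of such a distribution.\footnote{All logarithms are natural.} Put
\[
 \sigma^2\coloneqq\sum_{i=1}^n\sigma_{G_i}^2\qquad\text{and}\qquad h(\lambda)\coloneqq\sum_{i=1}^nh_{G_i}(\lambda).
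\]
We shall see that $h$ is continuous and strictly decreasing, with $h(0)=\log|V|$ and limit $0$. Finally, let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I\coloneqq\varphi\circ\Phi^{-1}$ be the Gaussian isoperimetric profile.

\begin{thm}\label{th:main}
For all $m$ and $\varepsilon>0$, there is a $C$ such that the following holds. Let $\prodG$ be a product of $n\ge C$ connected graphs, each with between $2$ and $m$ vertices, and let $n^C\le k<|V|$. Define real numbers $z$ and $\lambda$ of the same sign by
\[
 \Phi(-z)=k/|V|\qquad\text{and}\qquad h(|\lambda|)=\log|V|-z^2/2.
\]
Then, with the fraction read as $1/\sigma$ when $z=0$,
\[
 b_k(\prodG)=(1\pm\varepsilon)\cdot|V|\cdot\varphi(z)\cdot\frac{e^\lambda-1}{z}.
\]
\end{thm}

The formula simplifies in two ranges. If $k=\alpha|V|$ and $\min\{\alpha,1-\alpha\}\ge e^{-o(n)}$, then
\begin{equation}\label{eq:gauss}
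 b_k(\prodG)=(1+o(1))\cdot|V|\cdot I(\alpha)/\sigma.
\end{equation}
If $\prodG=G^n$ and $k=e^{(s+o(1))n}$ for a fixed $s\in(0,\log|V(G)|)$, then
\begin{equation}\label{eq:exp}
 b_k(\prodG)=(1+o(1))\cdot k\cdot(e^\lambda-1),\qquad\text{where } h_G(\lambda)=s.
\end{equation}

The sets that attain these values are initial segments of an ordering of $V$ by $f_1(x_1)+\dotsb+f_n(x_n)$, for suitable $1$-Lipschitz functions $f_i$ that depend on $k$. Neither restriction in the theorem can be omitted. In the hypercube, a ball $A$ of fixed radius $r$ is optimal and has $|\partial A|/|A|\sim n/(r+1)$, whereas our formula gives $n/(r+1/2)$. Further, if $G_1$ consists of two huge cliques sharing a vertex, then $\prodG$ can be bisected by removing a negligible set. (The bound on the orders of the factors does become unnecessary for larger neighbourhoods, see Section~\ref{s:unbounded}.)

The proof also applies beyond products. Let $T_n$ be the graph on the symmetric group $S_n$ in which two permutations are adjacent if they differ by a transposition. Maurey's martingale argument~\cite{M79} gives Gaussian concentration in $T_n$ with variance $n/4$. We show that the isoperimetry of dense sets is governed by the variance $n/12$.

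\begin{thm}\label{th:sym}
For every $\varepsilon>0$ and all large $n$, each $A\subseteq S_n$ of density $\alpha\in[\varepsilon,1-\varepsilon]$ satisfies, in $T_n$,
\[
 |\partial A|\ge(1-\varepsilon)\cdot n!\cdot I(\alpha)\cdot\sqrt{12/n}.
\]
This is asymptotically tight for the sets $\{\pi:\exc(\pi)\le t\}$, where $\exc(\pi)\coloneqq|\{i:\pi(i)>i\}|$.
\end{thm}

\subsection*{Organisation}
Section~\ref{s:proof} contains the proof of Theorem~\ref{th:main}. In Section~\ref{s:applications}, we derive its consequences, relate them to earlier work, and prove Theorem~\ref{th:sym}.

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

The lower bound comes from two inductions on $n$, one for each of \eqref{eq:gauss} and \eqref{eq:exp}. The induction for \eqref{eq:gauss} descends from the arguments of Talagrand~\cite{T93} and Bobkov~\cite{B97} for the hypercube. It is closest to that of Christofides, Ellis, and Keevash~\cite{CEK13}, who exploit the fact that sections of different sizes force a large boundary. What gives the sharp constant here is that, in a putative counterexample, the boundary is spread almost evenly among the sections. The sizes of the sections then form a Lipschitz function on the factor with just the right Lipschitz constant.

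We write $N(A)\coloneqq A\cup\partial A$ and $x_+\coloneqq\max\{x,0\}$. The \emph{section} of $A\subseteq V$ at $v\in V(G_n)$ is $A_v\coloneqq\{x:(x,v)\in A\}$. The product of no graphs is a single vertex. Implicit constants may depend on $m$.

\subsection{Smooth distributions}

A \emph{height function} on $G$ is a nonconstant, integer-valued, $1$-Lipschitz function with minimum $0$. For such an $f$, let $\pi_{f,\lambda}$ be the distribution proportional to $e^{-\lambda f}$. We denote entropy by $H$.

\begin{lem}\label{lem:h}
Let $G$ be a connected graph with between $2$ and $m$ vertices.
\begin{enumerate}[(a)]
\item We have $h_G(\lambda)=\min_fH(\pi_{f,\lambda})$ and $\sigma_G^2=\max_f\Var f$, where $f$ ranges over height functions.
\item If $0\le\lambda_1<\lambda_2$, then $h_G(\lambda_1)-h_G(\lambda_2)=\Theta\bigl(\int_{\lambda_1}^{\lambda_2}ue^{-u}\,du\bigr)$. Moreover, $h_G(\lambda)\to0$ as $\lambda\to\infty$.
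\item If $0\le\lambda\le1$, then $h_G(0)-h_G(\lambda)=(1+O(\lambda))\cdot\sigma_G^2\lambda^2/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda>0$, the $\lambda$-smooth distributions form a polytope of positive vectors, and the concave function $H$ attains its minimum at a vertex $\pi$. The edges along which $\pi$ changes by a factor of exactly $e^\lambda$ form a connected spanning subgraph. Indeed, otherwise we could multiply $\pi$ by $1\pm\delta$ on one component and renormalise, obtaining two smooth distributions with $\pi$ strictly between them. Hence $\pi=\pi_{f,\lambda}$ for a height function $f$. The same argument applies to the variance, which is convex on the polytope of $1$-Lipschitz functions modulo constants (cf.~\cite{ABS98}). This proves (a).

Under $\pi_{f,u}$, we have
\begin{equation}\label{eq:atoms}
 \Pr(f=0)\ge1/m,\qquad\Pr(f=1)\ge e^{-u}/m,\qquad\Pr(f\ne0)\le me^{-u},
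\end{equation}
so the variance $v_f(u)$ of $f$ is $\Theta(e^{-u})$. Also, $v_f(u)=(1+O(u))v_f(0)$ for $u\le1$. Since $\frac{d}{du}H(\pi_{f,u})=-u\,v_f(u)$, the estimates in (b) and (c) follow by integrating and taking the minimum over $f$. For the limit in (b), let $f$ be the distance from a vertex.
\end{proof}

\subsection{Exponentially small sets}

\begin{prop}\label{prop:small}
Let $\lambda>0$, $c\coloneqq m(\lambda+1)$, and $q\ge2mc$. If $\emptyset\ne A\subseteq V$ and $|N(A)|=(1-s)e^\lambda|A|$ with $s>0$, then
\[
 \log|A|\ge(1-c/q)\cdot h(\lambda)-q\log(1/s).
\]
\end{prop}

\begin{proof}
Put $L\coloneqq e^\lambda$ and $h_i\coloneqq(1-c/q)h_{G_i}(\lambda)$. For a distribution $\pi$ on $V(G_i)$, let $\pi^*(v)$ be the largest value of $\pi$ on a neighbour of $v$, and let $E\coloneqq\sum_v(\pi^*(v)/L-\pi(v))_+$. We first show that
\begin{equation}\label{eq:factor}
 e^{h_i/q}\sum_v\pi(v)^{1+1/q}\le1+E.
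\end{equation}
If $\pi$ is $\lambda$-smooth, then $\pi\ge e^{-c}$. As $e^{-y}\le1-(1-c/q)y$ for $0\le y\le c/q$, we get
\[
 \sum_v\pi(v)^{1+1/q}\le1-(1-c/q)H(\pi)/q\le e^{-h_i/q}.
\]
For general $\pi$, let $g(v)\coloneqq\max_u\pi(u)L^{-\dist(u,v)}$ and write $\sum_vg(v)=1+\eta$. Then $g\ge\pi$, $e^{-c}\le g\le1$, and $g/(1+\eta)$ is $\lambda$-smooth. Along a shortest path $u_0,\dotsc,u_d$,
\[
 \pi(u_0)L^{-d}-\pi(u_d)=\sum_{j=1}^dL^{j-d}\bigl(\pi(u_{j-1})/L-\pi(u_j)\bigr)\le E,
\]
and so $\eta\le mE$. By the smooth case,
\[
 \sum_v\pi^{1+1/q}\le\sum_vg^{1+1/q}-\sum_v(g-\pi)g^{1/q}\le(1+\eta)^{1+1/q}e^{-h_i/q}-\eta(1-c/q).
\]
Since $e^{h_i/q}\ge1$ and $1+\eta\le m\le c$, the left-hand side of \eqref{eq:factor} is therefore at most
\[
 (1+\eta)(1+\eta/q)-\eta(1-c/q)\le1+2c\eta/q\le1+E.
\]

We now prove that $s^q\le|A|e^{-h_1-\dotsb-h_n}$ by induction on $n$, the case $n=0$ being trivial. Let $\pi(v)\coloneqq|A_v|/|A|$ and $s_v\coloneqq(1-|N(A_v)|/(L|A_v|))_+$, with $s_v\coloneqq0$ if $A_v$ is empty. The section $N(A)_v$ contains $N(A_v)$, as well as $A_u$ for each neighbour $u$ of $v$. Hence
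\[
 \pi(v)-\frac{|N(A)_v|}{L|A|}\le\min\Bigl\{\pi(v)s_v,\ \pi(v)-\frac{\pi^*(v)}{L}\Bigr\}\le\pi(v)s_v-\Bigl(\frac{\pi^*(v)}{L}-\pi(v)\Bigr)_+.
\]
Summing over $v$, and then using the inductive hypothesis and \eqref{eq:factor}, we obtain
\[
 s+E\le\sum_v\pi(v)\bigl(\pi(v)|A|e^{-h_1-\dotsb-h_{n-1}}\bigr)^{1/q}\le(1+E)\bigl(|A|e^{-h_1-\dotsb-h_n}\bigr)^{1/q}.
\]
As $s\le1$, we have $s(1+E)\le s+E$, which completes the induction.
\end{proof}

\subsection{The Gaussian range}

Recall that $I'=-\Phi^{-1}$ and $I''=-1/I$. Given $Z\ge1$, define $J\coloneqq(I-\varphi(Z))_+$ on $[0,1]$ and $J\coloneqq0$ elsewhere. The function $J$ is $Z$-Lipschitz, symmetric about $1/2$, and nonincreasing on $[1/2,1]$. The next lemma is our inductive step. In it, $X$ and $Y$ stand for the densities of a set and of its boundary in a random section.

\begin{lem}\label{lem:step}
For every $\varepsilon>0$, there is a $C\ge2$ such that the following holds for all $K,Z\ge1$, $s\ge0$, and $\tau\ge CKZ$. Let $X$ and $Y$ be bounded random variables with means $\alpha$ and $\beta$, and suppose that $\xi\coloneqq Y-J(X)/\tau\ge0$ and $b\coloneqq J(\alpha)/\tau>0$. If some random variable $g$ satisfies
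\[
 |g-\alpha|\le Kb,\qquad|g-X|\le K\xi,\qquad\Var g\le sb^2\cdot I(\alpha)/J(\alpha),
\]
then $\beta\ge J(\alpha)/\sqrt{\tau^2+(1+\varepsilon)s}$.
\end{lem}

\begin{proof}
Since $\Var g\le K^2b^2$ and $I\ge J$, we may assume that $s\le K^2$. Put $\gamma\coloneqq KZ/\tau$. On the interval $[\alpha-Kb,\alpha+Kb]$, we have $J\ge(1-\gamma)J(\alpha)>0$, and thus $-J''=1/I\le1/((1-\gamma)I(\alpha))$. By Taylor's theorem,
\[
 \Ex J(g)\ge J(\Ex g)-\frac{\Var g}{2(1-\gamma)I(\alpha)}\ge J(\Ex g)-\frac{sb}{2(1-\gamma)\tau}.
\]
Replacing $g$ with $X$ changes each of $\Ex J(g)$ and $J(\Ex g)$ by at most $KZ\,\Ex\xi$. Therefore,
\[
 \beta=\Ex\xi+\frac{\Ex J(X)}{\tau}\ge(1-2\gamma)\Ex\xi+b\Bigl(1-\frac{s}{2(1-\gamma)\tau^2}\Bigr).
\]
Since $\gamma\le1/C$ and $s/\tau^2\le1/C^2$, this is at least $b(1+(1+\varepsilon)s/\tau^2)^{-1/2}$ when $C$ is large.
\end{proof}

With a view to treewidth, we treat arbitrary separators rather than boundaries.

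\begin{prop}\label{prop:gauss}
For all $m$ and $\varepsilon>0$, there is a $C$ such that the following holds for all $Z\ge1$ and $\alpha\in[1/2,1]$. If $S\subseteq V$ and each component of $\prodG-S$ has at most $\alpha|V|$ vertices, then
\[
 |S|/|V|\ge J(\alpha)/\tau_n,\qquad\text{where }\tau_n^2\coloneqq C^2Z^2+(1+\varepsilon)\sum_{i=1}^n\sigma_{G_i}^2.
\]
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $S=V$ or $\alpha=1$, and the claim is clear. Let $n\ge1$ and put $\beta\coloneqq|S|/|V|$, $\tau\coloneqq\tau_{n-1}$, and $b\coloneqq J(\alpha)/\tau$. We may assume that $\beta<b$.

Let $D^1,D^2,\dotsc$ be the components of $\prodG-S$, padded with empty sets, and let $\alpha^1\ge\alpha^2\ge\dotsb$ be their densities (superscripts are indices). By the monotonicity of $J$, we may assume that $\alpha=\max\{\alpha^1,1/2\}$. Write $\alpha^j_v$ and $\beta_v$ for the densities of the sections $D^j_v$ and $S_v$. If $uv\in E(G_n)$, then $D^j_u\subseteq D^j_v\cup S_v$, so
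\begin{equation}\label{eq:adjacent}
 \alpha^j_u\le\alpha^j_v+\beta_v.
\end{equation}
Summing along paths in $G_n$ gives $|\alpha_v^j-\alpha^j|\le\sum_u\beta_u\le mb$ for all $v$ and $j$. In particular, for $j\ge3$ and large $C$, we have $\alpha_v^j\le1/3+mb\le1/2$.

Since $\alpha^1\le\alpha\le1-\alpha^2$, there is a $\theta\in[0,1]$ for which
\[
 g_v\coloneqq\theta\alpha^1_v+(1-\theta)(1-\alpha_v^2)
\]
has mean $\alpha$ over $v\in V(G_n)$. Then $|g_v-\alpha|\le mb$ and $\alpha_v^1\le g_v\le1-\alpha_v^2$. Thus every $\alpha_v^j$ is at most $\max\{g_v,1-g_v\}$, and the inductive hypothesis gives
\[
 \beta_v\ge J(g_v)/\tau\ge(1-m/C)b\qquad\text{for all }v.
\]
The $\beta_v$ have mean less than $b$, so each of them is at most $(1+m^2/C)b$. By \eqref{eq:adjacent}, this number is a Lipschitz constant for $g$ on $G_n$, and hence
\[
 \Var g\le(1+m^2/C)^2\sigma_{G_n}^2b^2.
\]
For large $C$, Lemma~\ref{lem:step} with $X=g_v$, $Y=\beta_v$, $K=m$, and $\varepsilon/2$ in place of $\varepsilon$ yields $\beta\ge J(\alpha)/\tau_n$.
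\end{proof}

If $A$ has density $\alpha$, then every component of $\prodG-\partial A$ has density at most $\max\{\alpha,1-\alpha\}$. Consequently,
\begin{equation}\label{eq:boundary}
 |\partial A|/|V|\ge J(\alpha)/\tau_n\qquad\text{for every }A\subseteq V\text{ of density }\alpha.
\end{equation}

\subsection{The lower bound}

It suffices to consider a sequence of instances with $n\to\infty$ and $\log k/\log n\to\infty$, and to show that $b_k(\prodG)\sim B\coloneqq|V|\varphi(z)(e^\lambda-1)/z$. Passing to a subsequence, we may assume that $z$ and $\lambda$ converge in $[-\infty,\infty]$. Put $k'\coloneqq\min\{k,|V|-k\}$. Since $\Phi(-|z|)\le e^{-z^2/2}/2$, the number $\lambda$ is well defined and $h(|\lambda|)\ge\log(2k')$. Lemma~\ref{lem:h} gives
\begin{equation}\label{eq:orders}
 \sigma^2=\Theta(n),\qquad h(u)=\Theta\bigl(n(1+u)e^{-u}\bigr),\qquad z^2=\Theta\bigl(n\min\{\lambda^2,1\}\bigr),
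\end{equation}
and so $|\lambda|=O(\log n)$. If $\lambda\to0$, then $B\sim|V|\varphi(z)/\sigma$ by Lemma~\ref{lem:h}(c). If $|z|\to\infty$, then the estimate $\Phi(-|z|)\sim\varphi(z)/|z|$ gives
\begin{equation}\label{eq:tail}
 B\sim k'|e^\lambda-1|\qquad\text{and}\qquad\log k'=h(|\lambda|)-\log|z|+O(1).
\end{equation}

Suppose first that $\lambda\to0$. Then $Z\coloneqq|z|+n^{1/4}$ satisfies $Z=o(\sigma)$ and $\varphi(Z)=o(\varphi(z))$. As $\varepsilon$ in Proposition~\ref{prop:gauss} is arbitrary, \eqref{eq:boundary} yields $b_k(\prodG)\ge(1-o(1))B$.

Suppose now that $|\lambda|$ is bounded away from zero, so that $|z|\to\infty$. Let $\Lambda=O(\log n)$ be any positive sequence that is bounded away from zero and satisfies $h(\Lambda)/\log n\to\infty$. We claim that
\begin{equation}\label{eq:expansion}
 |N(A)|\ge(1-o(1))e^\Lambda|A|\qquad\text{whenever }|A|\le e^{h(\Lambda)}.
\end{equation}
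Indeed, fix a small $\delta>0$ and a large $M$, and suppose that a nonempty $A$ has $|N(A)|\le e^{\Lambda-2\delta}|A|$. Proposition~\ref{prop:small}, with parameter $\Lambda-\delta$ and $q=Mc$, gives
\[
 \log|A|\ge(1-1/M)h(\Lambda-\delta)-O_{M,\delta}(\log n).
\]
By Lemma~\ref{lem:h}(b), the ratio $h(\Lambda-\delta)/h(\Lambda)$ exceeds $1$ by at least a positive constant. For large $M$, it follows that $\log|A|>h(\Lambda)$, proving \eqref{eq:expansion}.

If $\lambda>0$, then \eqref{eq:expansion} with $\Lambda=\lambda$ gives $b_k(\prodG)\ge(1-o(1))k(e^\lambda-1)$. If $\lambda<0$ and $|A|=k$, consider $A'\coloneqq V\setminus N(A)$. As $N(A')\subseteq V\setminus A$, applying \eqref{eq:expansion} to $A'$ with $\Lambda=\min\{|\lambda|,M\}$ gives
\[
 |\partial A|=k'-|A'|\ge(1-o(1))k'(1-e^{-\Lambda}),
\]
where the constant $M$ may be arbitrarily large. In both cases, $b_k(\prodG)\ge(1-o(1))B$.

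\subsection{The upper bound}\label{s:upper}

If $\lambda\to-\infty$, then $b_k(\prodG)\le k'\sim B$. Otherwise, put $\Lambda\coloneqq|\lambda|$ and $L\coloneqq e^\Lambda$. We have $n/L\to\infty$: this is clear when $\Lambda$ is bounded, and it follows from \eqref{eq:orders} and $h(\Lambda)\ge\log k$ when $\lambda\to\infty$.

We reserve the last $\ell\coloneqq\lceil2\Lambda+\omega\rceil$ coordinates for breaking ties, where $\omega\to\infty$ sufficiently slowly. Thus $V=V'\times\br{w}$, where $V'$ is the vertex set of the product of the first $n-\ell$ factors, $\br{w}\coloneqq\{1,\dotsc,w\}$, and $w\ge2^\ell$. Note that $L=o(w)$. Given height functions $f_1,\dotsc,f_{n-\ell}$, define $F(x)\coloneqq\sum_if_i(x_i)$ on $V'$, and let $\nu_j\coloneqq|F^{-1}(j)|$ and $M_j\coloneqq\sum_{i<j}\nu_i$. Order the vertices $(x,y)\in V'\times\br{w}$ by their \emph{rank} $wF(x)+y$, breaking ties arbitrarily. The ranks of adjacent vertices differ by at most $w$.

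Let $A$ comprise the first $k'$ vertices, and let $wt+y$, where $y\in\br{w}$, be the rank of the last of them. Then $wM_t<k'\le wM_{t+1}$ and
\begin{equation}\label{eq:segment}
\begin{aligned}
 k'&\ge wM_t+(y-1)\nu_t,\\
 |\partial A|&\le(w-y+1)\nu_t+y\nu_{t+1},\\
 |\partial(V\setminus A)|&\le(w-y+1)\nu_{t-1}+y\nu_t.
\end{aligned}
\end{equation}
Our $k$-element set is $A$ when $z\ge0$, and $V\setminus A$ when $z<0$.

To estimate the $\nu_j$, we use the local limit theorem. Let $u\in\{0,\Lambda\}$, and let $t_0$ and $s^2$ be the mean and the variance of $F$ under the product of the distributions $\pi_{f_i,u}$. By \eqref{eq:atoms}, $s^2=\Theta(ne^{-u})\to\infty$, so $F$, a sum of independent bounded variables, obeys the central limit theorem. Also by \eqref{eq:atoms}, for $|\theta|\le\pi$,
\[
 |\Ex e^{\mathrm i\theta F}|^2\le\bigl(1-2e^{-u}m^{-2}(1-\cos\theta)\bigr)^{n-\ell}\le e^{-\Omega(s^2\theta^2)}.
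\]
Fourier inversion and dominated convergence now give, uniformly in $j$,
\begin{equation}\label{eq:llt}
 s\cdot\Pr(F=j)=\varphi\bigl((j-t_0)/s\bigr)+o(1).
\end{equation}

If $z$ is bounded, take $u=0$ and choose $f_i$ with variance $\sigma_{G_i}^2$. Then $s\sim\sigma$ and $(t-t_0)/s=-|z|+o(1)$. By \eqref{eq:llt}, both boundaries in \eqref{eq:segment} have size at most $(1+o(1))|V|\varphi(z)/\sigma\sim B$.

If $|z|\to\infty$, take $u=\Lambda$ and choose $f_i$ with $H(\pi_{f_i,\Lambda})=h_{G_i}(\Lambda)$. A point $x\in V'$ then has probability $e^{-h'-\Lambda(F(x)-t_0)}$, where $h'\coloneqq\sum_{i\le n-\ell}h_{G_i}(\Lambda)$, and so
\[
 \nu_j=e^{h'+\Lambda(j-t_0)}\Pr(F=j).
\]
By \eqref{eq:orders}, $\Lambda s=\Theta(|z|)$ when $\Lambda\le1$, so $\Lambda s\to\infty$ in every case. Hence \eqref{eq:llt} and summation of a geometric series give, whenever $j=t_0+o(s)$,
\begin{equation}\label{eq:layers}
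 \nu_j\sim e^{h'+\Lambda(j-t_0)}\varphi(0)/s\qquad\text{and}\qquad M_j\sim\nu_j/(L-1).
\end{equation}
Moreover, $h'+\log w=h(\Lambda)+O(\ell)$ and, by \eqref{eq:orders}, $\log(s(L-1))=\log|z|+O(1+\Lambda)$. Comparing with \eqref{eq:tail}, we find that $\log(wM_j/k')=\Lambda(j-t_0)+O(\ell)$ for such $j$. As $M_j$ is nondecreasing and $\omega$ grows slowly, it follows that $t=t_0+O(\ell/\Lambda)=t_0+o(s)$. We may therefore substitute \eqref{eq:layers} into \eqref{eq:segment}, which gives
\[
 \frac{|\partial A|}{k'}\le(1+o(1))(L-1)\cdot\frac{w+1+y(L-1)}{w+(y-1)(L-1)}=(1+o(1))(L-1),
\]
because the numerator exceeds the denominator by $L=o(w)$. The bound on $|\partial(V\setminus A)|$ is smaller by a factor of $(1+o(1))L$. By \eqref{eq:tail}, $b_k(\prodG)\le(1+o(1))B$ for either sign of $z$. \qed

\section{Applications}\label{s:applications}

\subsection{Hamming graphs and tori}

The height functions on $K_q$ are the indicators of proper nonempty subsets, so $\sigma_{K_q}^2=\lfloor q^2/4\rfloor/q^2$. By \eqref{eq:gauss}, the least density of the boundary of a set of density $\alpha$ in $K_q^n$ is
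\[
 (1+o(1))\cdot\frac{2I(\alpha)}{\sqrt n}\cdot
 \begin{cases}1&\text{if $q$ is even,}\\ q/\sqrt{q^2-1}&\text{if $q$ is odd.}\end{cases}
\]
For exponentially small sets, \eqref{eq:exp} applies with
\[
 h_{K_q}(\lambda)=\min_{a\in\br{q-1}}\left\{\log\bigl(a+(q-a)e^{-\lambda}\bigr)+\frac{\lambda(q-a)}{ae^\lambda+q-a}\right\}.
\]
The corresponding sets consist, up to the breaking of ties, of the points with few coordinates outside a fixed $a$-element set. The best choice is $a=1$ for large $\lambda$, and $\lfloor q/2\rfloor$ or $\lceil q/2\rceil$ for small $\lambda$. Sets of this shape also solve Harper's continuous problem~\cite{H99}.

Unlike the exact results for tori~\cite{BL90,R98}, Theorem~\ref{th:main} allows odd sides. For example, $\sigma_{C_5}^2=14/25$, attained by the distance from a vertex, so the least boundary density in $C_5^n$ is $(1+o(1))\cdot5I(\alpha)/\sqrt{14n}$.

\subsection{Larger neighbourhoods}

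Write $N^t(A)$ for the set of vertices within distance $t$ of $A$. Suppose that $A$ has density $\Phi(x)$, where $x=o(\sqrt n)$, and that $1\le t=o(n)$. Then
\begin{equation}\label{eq:radius}
 |N^t(A)|\ge|V|\cdot\Phi\bigl(x+(1-o(1))t/\sigma\bigr).
\end{equation}
To see this, use \eqref{eq:boundary} with $Z=|x|+t/\sigma+n^{1/4}$. The map $\alpha\mapsto\alpha+J(\alpha)/\tau_n$ is nondecreasing. For $y\in[x,x+t/\sigma]$, it sends $\Phi(y)$ to at least $\Phi(y)+(1-\varepsilon)\varphi(y)/\sigma$. This is at least $\Phi(y+(1-2\varepsilon)/\sigma)$, as $\varphi$ varies by a factor of $1+o(1)$ on $[y,y+1/\sigma]$. Iterating $t$ times proves \eqref{eq:radius}.

For $x=0$ and $\sqrt n\ll t\ll n$, inequality \eqref{eq:radius} recovers the bound $\exp(-(1-o(1))t^2/(2\sigma^2))$ of Alon, Boppana, and Spencer~\cite{ABS98} on the density of $V\setminus N^t(A)$. They asked \cite[p.~416]{ABS98} whether the sets $A=\{v:\sum_if(v_i)\le r\}$, where $f$ attains $\sigma_G^2$, have the smallest neighbourhoods in $G^n$ when $n$ is large. Yancey~\cite{Y17} showed that this can fail. However, for such a set, $N^t(A)\setminus A\subseteq\{v:r<\sum_if(v_i)\le r+t\}$. If $A$ has density $\Phi(x)$ with $x$ bounded, then the latter set has density $(1+o(1))(\Phi(x+t/\sigma)-\Phi(x))$, by the local and central limit theorems. By \eqref{eq:radius}, these sets thus minimise $|N^t(A)\setminus A|$ up to a factor of $1+o(1)$, for all $t\ge1$ simultaneously.

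\subsection{Factors of unbounded order}\label{s:unbounded}

Now let the $G_i$ be connected graphs of arbitrary orders, and assume only that their diameters are at most $\Delta=o(\sigma)$. We claim that every set $A$ of density $\Phi(x)$ satisfies, for all $t\ge0$,
\begin{equation}\label{eq:unbounded}
 |N^t(A)|/|V|\ge\Phi(x+t/\sigma)-o(1).
\end{equation}
By Lindeberg's theorem, this is tight for level sets of $\sum_if_i$, where $f_i$ attains $\sigma_{G_i}^2$.

Fix a small $\varepsilon>0$ and a large $Z$. Let $T\coloneqq\Delta/\varepsilon$ and $\psi(u)\coloneqq1/(1+e^{u/T})$, so that $|\psi'|=\psi(1-\psi)/T$ and $\log|\psi'|$ is $(1/T)$-Lipschitz. For a $1$-Lipschitz function $F$ on $\prodG$, put $\alpha\coloneqq\Ex\psi(F)$ and $\beta\coloneqq\Ex|\psi'(F)|$. We show by induction that, for a large $C=C(\varepsilon)$,
\[
 \beta\ge J(\alpha)/\tau_n,\qquad\text{where now }\tau_n^2\coloneqq(CZT)^2+(1+\varepsilon)e^{4\varepsilon}\sum_{i=1}^n\sigma_{G_i}^2.
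\]
The case $n=0$ holds because $J(\alpha)\le2Z\alpha(1-\alpha)$. For $n\ge1$, let $\alpha_v$ and $\beta_v$ be the corresponding averages of $F(\cdot,v)$. As $|F(\cdot,u)-F(\cdot,v)|\le\dist(u,v)\le\varepsilon T$, we have $\beta_v\le e^\varepsilon\beta$ and $|\alpha_u-\alpha_v|\le e^{2\varepsilon}\beta\dist(u,v)$. We may assume that $\beta<J(\alpha)/\tau_{n-1}$. Lemma~\ref{lem:step} then completes the induction, with $X=g=\alpha_v$, $Y=\beta_v$, $K=e^{2\varepsilon}\Delta$, and $s=e^{4\varepsilon}\sigma_{G_n}^2$.

Apply this to $F=\dist(\cdot,A)-r$. Then $\beta$ is the derivative of $\alpha=\alpha(r)$, so $\Phi^{-1}(\alpha(r))$ grows at rate at least $(1-O(\varepsilon))/\sigma$ as long as $\alpha(r)\in[\varepsilon,1-\varepsilon]$. Choose $R$ with $T\ll R\ll\sigma$. We may assume that $t\ge2R$, as otherwise \eqref{eq:unbounded} is trivial. Since $\alpha(R)\ge\Phi(x)-o(1)$ and $|N^t(A)|/|V|\ge\alpha(t-R)-o(1)$, letting $\varepsilon\to0$ proves \eqref{eq:unbounded}.

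\subsection{Treewidth, pathwidth, and bandwidth}

We return to factors with at most $m$ vertices. Every graph satisfies $\mathrm{tw}\le\mathrm{pw}\le\mathrm{bw}$, and it has a set of at most $\mathrm{tw}+1$ vertices whose removal leaves no component with more than half of all the vertices~\cite{RS86}. Proposition~\ref{prop:gauss}, with $\alpha=1/2$ and $Z=n^{1/4}$, therefore gives $\mathrm{tw}(\prodG)\ge(1-o(1))|V|\varphi(0)/\sigma$. On the other hand, in the ordering of Section~\ref{s:upper} for $z=0$, the positions of adjacent vertices differ by at most $(w+1)\max_j\nu_j\sim|V|\varphi(0)/\sigma$. We conclude that
\[
 \mathrm{tw}(\prodG)\sim\mathrm{pw}(\prodG)\sim\mathrm{bw}(\prodG)\sim\frac{|V|}{\sigma\sqrt{2\pi}}.
\]
In particular, the $n$-dimensional hypercube has treewidth $(1+o(1))\binom{n}{\lfloor n/2\rfloor}$. For comparison, Harper~\cite{H66} found its bandwidth, and Chandran and Kavitha~\cite{CK06} found its pathwidth exactly and its treewidth up to a constant factor.

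\subsection{The symmetric group}

We finish by proving Theorem~\ref{th:sym}. Exchanging the values $j=\pi(i)$ and $l=\pi(k)$, where $i<k$, changes $\exc(\pi)$ by $\mathbf 1[i<l\le k]-\mathbf 1[i<j\le k]$. Hence $\partial\{\exc\le t\}\subseteq\{\exc=t+1\}$. The statistic $\exc$ has the Eulerian distribution, which has variance $(n+1)/12$ and satisfies the local limit theorem in the form \eqref{eq:llt}, see~\cite{B73}. This proves the tightness assertion.

In the lower bound, the constant $1/12$ comes from the following form of Landau's bound~\cite{L53} on the scores in a tournament.

\begin{lem}\label{lem:landau}
If $Q$ is an antisymmetric $n\times n$ matrix with entries in $[-1/2,1/2]$, then its row means $r_1,\dotsc,r_n$ satisfy $\frac1n\sum_jr_j^2\le1/12$.
\end{lem}

\begin{proof}
We may assume that $r_1\le\dotsb\le r_n$. For independent uniform $j,l\in\br{n}$,
\[
 \Ex r_j^2=\tfrac12\Ex[(r_j-r_l)Q_{jl}]\le\tfrac14\Ex|r_j-r_l|=\Ex\Bigl[r_j\cdot\frac{2j-n-1}{2n}\Bigr]\le\sqrt{\Ex r_j^2/12}.\qedhere
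\]
\end{proof}

Fix $\varepsilon\in(0,1)$ and $Z\ge1$, and let $C$ be the constant from Lemma~\ref{lem:step}. Put $\tau_1\coloneqq2CZ$ and $\tau_n^2\coloneqq\tau_{n-1}^2+(1+\varepsilon)s_n$, where $s_n\coloneqq4$ for $n\le n_0$ and $s_n\coloneqq1/12+\varepsilon$ for $n>n_0$. We show by induction that, if $n_0=n_0(\varepsilon,Z)$ is large, then the densities $\alpha$ and $\beta$ of any $A\subseteq S_n$ and of $\partial A$ satisfy $\beta\ge J(\alpha)/\tau_n$. The theorem follows on taking $\varepsilon$ small and $Z$ large. Note that $\tau_n=\Theta(\sqrt n)$ with constants independent of $n_0$, so none of the asymptotic estimates below depend on $n_0$.

The case $n=1$ is trivial. Let $n\ge2$, put $\tau\coloneqq\tau_{n-1}$, $\gamma\coloneqq Z/\tau\le1/4$, and $b\coloneqq J(\alpha)/\tau$, and assume, as we may, that $\beta<b$. Let $\alpha_{ij}$ and $\beta_{ij}$ be the densities of $A$ and $\partial A$ in $\{\pi:\pi(i)=j\}$. This set induces a copy of $T_{n-1}$, so $\xi_{ij}\coloneqq\beta_{ij}-J(\alpha_{ij})/\tau\ge0$. From now on, all indices are uniformly random.

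Exchanging the values $j$ and $l$ shows that $\alpha_{il}\le\alpha_{ij}+\beta_{ij}$. Averaging over either of these two indices, we get
\begin{equation}\label{eq:sections}
 \alpha-\beta_{ij}\le\alpha_{ij}\le\alpha+\beta,\qquad\text{and hence}\qquad\Ex|\alpha_{ij}-\alpha|\le2\beta.
\end{equation}
As $\beta_{ij}\le b+\gamma|\alpha_{ij}-\alpha|+\xi_{ij}$, it follows that $\alpha_{ij}\ge\alpha-2b-2\xi_{ij}$. Thus $g_{ij}\coloneqq\max\{\alpha_{ij},\alpha-2b\}$ satisfies $|g_{ij}-\alpha|\le2b$ and $|g_{ij}-\alpha_{ij}|\le2\xi_{ij}$. By Lemma~\ref{lem:step} with $K=2$, it suffices to prove that $\Var g\le s_nb^2I(\alpha)/J(\alpha)$. The trivial bound $\Var g\le4b^2$ does this when $n\le n_0$ or $J(\alpha)\le I(\alpha)/48$. In the remaining case, $J(\alpha)\ge\varphi(Z)/48$, so that $b=\Theta(n^{-1/2})$, and we will show that
\begin{equation}\label{eq:twelfth}
 \Var g\le(1/12+o(1))b^2.
\end{equation}

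Let $a_{ij}\coloneqq(g_{ij}-\alpha)/b\in[-2,1]$. By \eqref{eq:sections},
\[
 \Ex\xi_{ij}\le\beta-b+\gamma\,\Ex|\alpha_{ij}-\alpha|=o(b).
\]
Hence $a$ is within $o(1)$ in $L^1$ of the matrix $(\alpha_{ij}-\alpha)/b$, whose rows and columns have mean zero. We next prove that, for independent $i,j,k,l$,
\begin{equation}\label{eq:rectangles}
 |a_{ij}-a_{il}-a_{kj}+a_{kl}|\le1+o(1)\qquad\text{with probability }1-o(1).
\end{equation}
We may condition on $i\ne k$ and $j\ne l$. Let $\alpha_{ij,kl}$ and $\beta_{ij,kl}$ be the densities of $A$ and $\partial A$ in $\{\pi:\pi(i)=j,\ \pi(k)=l\}$. Applying \eqref{eq:sections} inside each section gives $\Ex|\alpha_{ij,kl}-\alpha|\le4b$. By the inductive hypothesis, $\beta_{ij,kl}\ge b-\gamma|\alpha_{ij,kl}-\alpha|$. Since $\Ex\beta_{ij,kl}<b$, we deduce that $\Ex|\beta_{ij,kl}-b|=o(b)$. Exchanging the positions $i$ and $k$ now shows that, with probability $1-o(1)$,
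\begin{equation}\label{eq:swap}
 |\alpha_{ij,kl}-\alpha_{il,kj}|\le\max\{\beta_{ij,kl},\beta_{il,kj}\}\le(1+o(1))b.
\end{equation}
To express the left-hand side in terms of $a$, write
\[
 \mathbf 1_A(\pi)=\alpha+\frac{n-1}{n}\sum_i(\alpha_{i\pi(i)}-\alpha)+f(\pi).
\]
A direct calculation shows that $f$ has mean zero on each set $\{\pi:\pi(i)=j\}$. Hence $\|f\|_2\le1$, and $f$ is orthogonal to the isotypic components of $L^2(S_n)$ indexed by $(n)$ and $(n-1,1)$. Let $P_{ik}$ denote conditional expectation given $\pi(i)$ and $\pi(k)$. The average of the $P_{ik}$ is convolution with a class function, so it acts on the component of an irreducible representation $\rho$ as the scalar $\dim\rho^{S_{n-2}}/\dim\rho$. By the branching rule, the only other components on which this scalar is nonzero are $(n-2,2)$ and $(n-2,1,1)$, where it is $O(n^{-2})$. Thus $\Ex\|P_{ik}f\|_2^2=O(n^{-2})$, and so
\[
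 \alpha_{ij,kl}-\alpha_{il,kj}=\frac{n-1}{n}(\alpha_{ij}-\alpha_{il}-\alpha_{kj}+\alpha_{kl})+R,\qquad\text{where }\Ex R^2=O(n^{-2})=o(b^2).
\]
Together with \eqref{eq:swap}, this proves \eqref{eq:rectangles}.

Choose a positive $\delta=o(1)$ so that the left-hand side of \eqref{eq:rectangles} exceeds $1+\delta$ with probability at most $\delta^3$. For each pair $(j,l)$, consider the $\lceil\delta n\rceil$th smallest and the $\lceil\delta n\rceil$th largest of the $n$ numbers $a_{ij}-a_{il}$, and let $c_{jl}$ be their average. Then $c_{lj}=-c_{jl}$. These two order statistics differ by more than $1+\delta$ for at most a $\delta$-fraction of all pairs $(j,l)$. It follows that the antisymmetric matrices $Q^1,\dotsc,Q^n$ given by
\[
 Q^i_{jl}\coloneqq a_{ij}-a_{il}-c_{jl}
\]
satisfy $|Q^i_{jl}|\le(1+\delta)/2$ with probability at least $1-3\delta$. Their entries are bounded, so truncating them to $[-1/2,1/2]$ changes them by $o(1)$ in $L^2$. The mean of the $j$th row of $Q^i$ is $a_{ij}-\Ex_la_{il}-\Ex_lc_{jl}$. Since the row means of $a$ are $o(1)$ in $L^2$, Lemma~\ref{lem:landau} gives
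\[
 \Ex(a_{ij}-\Ex_lc_{jl})^2\le1/12+o(1).
\]
Finally, $\Ex_lc_{jl}$ does not depend on $i$, so the left-hand side is at least $\Ex_j\Var_i(a_{ij})$. This equals $\Ex a_{ij}^2-o(1)$, because the column means of $a$ are also $o(1)$ in $L^2$. We obtain \eqref{eq:twelfth}, which completes the proof. \qed

\end{document}
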